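\documentclass[aps,pra,11pt,amsmath,notitlepage,tightenlines,eqsecnum,longbibliography]{revtex4-1}
\usepackage{amssymb,amsmath}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\braket}[2]{\langle #1\vert #2\rangle}
\newcommand{\form}[2]{\langle #1,#2\rangle_{\gamma}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}

\begin{document}

\title{Particle-Number-Conserving Bogoliubov Approximation\\ without Bose-Einstein Condensation}
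\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We write the state of $N$ bosons that initially occupy $M$ modes as a superposition of projected extended catalytic states, and we evolve each term in a number-conserving Bogoliubov approximation. No condensation is assumed. For mean-field interactions with an integrable Fourier transform, and on any fixed time interval, we prove that the superposition reproduces the exact wavefunction with a norm error of order $N^{-1/2}+M^3/N^2$, uniformly in the initial state, for $M\le N^{2/3}$. Both terms are sharp. The breakdown at $M\sim N^{2/3}$ is removed by subtracting a vacuum contribution from the mean field and from the Bogoliubov commutators. The error is then of order $N^{-1/2}$ for all $M$ up to a fixed fraction of $N$, and $r$ corrections reduce it to order $N^{-(r+1)/2}$. The accuracy known for a single condensate thus extends to arbitrary fragmented condensates, to Fock states with no macroscopically occupied mode, and to every state of bounded kinetic energy per particle on a ring.
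\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our subject is the time evolution of $N$ weakly interacting bosons whose initial state need not be a Bose-Einstein condensate (BEC). For a condensate, the Bogoliubov approximation~\cite{bogoliubov} gives the many-body wavefunction with an error that vanishes as $N\to\infty$. There are several reasons to want the same for other states: (i)~independently prepared condensates and spinor gases are often fragmented~\cite{mueller}; (ii)~the Fock states and cat states of quantum metrology are far from any condensate; (iii)~a one-dimensional gas can be highly degenerate without having a dominant mode; and (iv)~a thermal cloud can hold a large number of particles spread over many modes.

Number-conserving forms of the Bogoliubov approximation go back to Girardeau and Arnowitt~\cite{girardeau}. Gardiner~\cite{gardiner} and Castin and Dum~\cite{castindum} developed the time-dependent theory, and S{\o}rensen~\cite{sorensen} treated two components. Jiang and Caves~\cite{jiangcaves} recovered these results in the Schr\"odinger picture. They regard the physical state as the $N$-particle part of an \emph{extended catalytic state} (ECS), in which the condensate mode is in a coherent state, and they expand the Hamiltonian formally in powers of $N^{-1/2}$.

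Rigorous work began with Hepp~\cite{hepp} and Ginibre and Velo~\cite{ginibrevelo}, who studied coherent states. Lewin, Nam, and Schlein~\cite{lns} proved that the Bogoliubov approximation converges in norm at fixed $N$. Bo{\ss}mann \emph{et al.}~\cite{bpps} constructed corrections with error $O(N^{-(r+1)/2})$, for every $r$, when the interaction is bounded. Caraci, Oldenburg, and Schlein~\cite{cos} obtained a norm approximation in the Gross-Pitaevskii scaling, and Benedikter, Boccato, and Morellini~\cite{bbm} found an error that grows only linearly in time near a stationary condensate. In all these results the initial state is one condensate with few excitations.

For states that are not condensed, the available theorems concern reduced density matrices. Ammari and Nier~\cite{ammarinier} showed that these converge to statistical mixtures of mean-field solutions, and Ammari, Falconi, and Pawilowski~\cite{afp} gave a rate. Dimonte, Falconi, and Olgiati~\cite{dfo} and Lee and Michelangeli~\cite{leemichelangeli} treated fragmented condensates. Paraoanu~\cite{paraoanu} described a two-mode Fock state by a superposition of Gross-Pitaevskii states, and Carollo~\cite{carollo} decomposed strongly correlated states into components that each obey mean-field equations. These descriptions do not determine the wavefunction in norm.

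A separate line of work comes from semiclassical physics. Herman and Kluk~\cite{hermankluk} wrote the propagator as an integral over Gaussian wave packets. Such integrals are known to be accurate for general initial states when the number of degrees of freedom is fixed and finite~\cite{swartrousse,lasserlubich}. Viscondi and de Aguiar~\cite{viscondi}, Simon and Strunz~\cite{simonstrunz}, and Todd-Miller and Graefe~\cite{toddmiller} applied related formulas to bosons in a few modes. We take the idea of superposing Gaussian states from this literature. The difficulty here is that a gas has infinitely many modes, and we want the number of occupied ones to grow with~$N$.

In this paper we remove the assumption of condensation from the norm approximation. Let the particles start in an arbitrary state of $M$ modes; they are free to leave these modes afterwards. We attach an ECS to every single-particle state in the span of the $M$ modes and superpose the results. If each ECS follows the usual number-conserving Bogoliubov dynamics, the error is $O(N^{-1/2}+M^3/N^2)$, and the method fails at $M\sim N^{2/3}$. After a vacuum subtraction, the approximate evolution operator $\sU^{(r)}(t)$, which includes $r$ corrections beyond Bogoliubov order, satisfies
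\begin{equation}\label{eq:preview}
\big\lVert\big[\sU(t)-\sU^{(r)}(t)\big]\psi\big\rVert\le C_r\,N^{-(r+1)/2}
\qquad\text{whenever}\quad M\le cN\;.
\end{equation}
Here $\sU(t)$ is the exact evolution operator and $\psi$ is any normalized state of the $M$ modes. The constant $c>0$ depends only on the product of the interaction strength and the length of the time interval, and $C_r$ depends only on this product and on $r$. The rates in Eq.~(\ref{eq:preview}) are those of Ref.~\cite{bpps}, but the initial state now needs only a sufficiently large constant number of particles per mode. Our class of interactions is narrower than in Refs.~\cite{lns,bpps,cos}: we require mean-field scaling and an integrable Fourier transform.

In Sec.~\ref{sec:construction} we encode the state (Sec.~\ref{sec:encoding}), define the mean field (Sec.~\ref{sec:meanfield}), derive the exact equation for an ECS (Sec.~\ref{sec:generator}), and solve it order by order (Sec.~\ref{sec:dynamics}). In Sec.~\ref{sec:error} we prove the error bounds, which are stated in full at the end of Sec.~\ref{sec:hierarchy}. In Sec.~\ref{sec:applications} we apply them to general initial states (Sec.~\ref{sec:general}) and show that they are sharp (Sec.~\ref{sec:sharp}). Section~\ref{sec:summary} concludes.

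\section{Superposed catalytic states and number-conserving Bogoliubov approximation}
\label{sec:construction}

Every state of $N$ bosons is a superposition of pure condensates, and the Schr\"odinger equation is linear. It is therefore natural to apply the Bogoliubov approximation to each term. This section constructs the terms; the question of how their errors add is left to Sec.~\ref{sec:error}.

\subsection{Encoding a many-mode state in extended catalytic states}
\label{sec:encoding}

Let $\hh$ be the separable single-particle Hilbert space, including any internal levels. The operator $a^\dagger(x)$ creates a particle in $x\in\hh$, and $\dG(A)=\sum_iA_i$ is the second quantization of a single-particle operator $A$. Let $E\subset\hh$ be a subspace of dimension $M\le N$, with projector $1_E$. We write $\sP_N$ for the projector onto the $N$-particle sector, and $\sP_E$ for the projector onto the $N$-particle states with all particles in $E$. The rank of $\sP_E$ is $\Delta=\binom{N+M-1}{N}$.

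Let $Z:E\to\hh$ be an injective linear map. Completeness of the coherent states for the modes in $ZE$ gives
\begin{equation}
\int_{ZE}\ket{x^{\otimes N}}\bra{x^{\otimes N}}\,e^{-\norm{x}^2}\,\frac{d^{2M}x}{\pi^M}=N!\,\sP_{ZE}\;.
\end{equation}
Substitute $x=sZ\phi$, with $\phi$ a unit vector in $E$. The Jacobian of $Z$ is $\det(Z^\dagger Z)$, and the integral over $s>0$ is a gamma function. We get
\begin{equation}\label{eq:Zidentity}
\Delta\int d\phi\;\frac{\det(Z^\dagger Z)}{\norm{Z\phi}^{2(N+M)}}\,
\ket{(Z\phi)^{\otimes N}}\bra{(Z\phi)^{\otimes N}}=\sP_{ZE}\;,
\end{equation}
where $d\phi$ is the uniform probability measure on the unit sphere of $E$. When $Z$ is the inclusion map, this is the familiar expansion
\begin{equation}\label{eq:resolution}
\sP_E=\Delta\int d\phi\;\ket{\phi^{\otimes N}}\bra{\phi^{\otimes N}}\;,
\qquad
\ket{\phi^{\otimes N}}=\frac{\sqrt{N!}}{\alpha^N}\,\sP_N\,e^{\alpha a^\dagger(\phi)}\ket{\vac}\;.
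\end{equation}
The second formula is the ECS encoding of a pure condensate~\cite{jiangcaves}. It holds for any $\alpha\ne0$, and we choose $\alpha=\sqrt{N-1}$, with $N\ge2$.

To each $\phi$ we assign a Hermitian operator on $E$ that plays the role of a density matrix,
\begin{equation}\label{eq:gamma}
\gamma=\ket\phi\bra\phi+\frac{\kappa}{N}\big(M\ket\phi\bra\phi-1_E\big)\;,
\qquad \kappa\in\{0,1\}\;.
\end{equation}
It satisfies
\begin{equation}\label{eq:gammabounds}
\Tr\gamma=1\;,\qquad
\big\lVert\gamma-\ket\phi\bra\phi\big\rVert_1\le 2M/N\;,\qquad
\norm\gamma_1\le3\;.
\end{equation}
We treat the \emph{plain} choice $\kappa=0$ and the \emph{subtracted} choice $\kappa=1$ together.

The reason for the subtraction is as follows. Draw $\phi$ with probability $\Delta|\braket{\phi^{\otimes N}}{\psi}|^2d\phi$, where $\psi=\sP_E\psi$ has the normalized one-particle density matrix $\varrho_1$. The mean of $\ket\phi\bra\phi$ is then $(N\varrho_1+1_E)/(N+M)$~\cite{chiribella}, which counts one fictitious particle in each mode. For $\kappa=1$ the mean of $\gamma$ is exactly $\varrho_1$. A similar subtraction is familiar from the truncated Wigner method~\cite{steel,sinatra}. Notice that the subtracted $\gamma$ is not positive when $M>1$.

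\subsection{Interaction picture and mean field}
\label{sec:meanfield}

We set $\hbar=1$ and take the Hamiltonian to be
\begin{equation}\label{eq:H}
\sum_{i=1}^Nh_i(t)+\frac1{\alpha^2}\sum_{i<j}v_{ij}\;,
\qquad
v=\int e_k\otimes e_k\,d\nu(k)\;.
\end{equation}
Here $h(t)$ is any single-particle Hamiltonian with a strongly continuous unitary evolution $U_h(t)$. The $e_k$ are a measurable family of Hermitian operators with $\norm{e_k}\le1$, and $\nu$ is a real signed measure of finite total variation $\lambda$. We choose the unit of time so that $\lambda=1$.

An even potential $v(\mathbf x-\mathbf y)$ with an integrable Fourier transform has this form, with the $e_k$ given by $\cos\mathbf k\cdot\mathbf x$ and $\sin\mathbf k\cdot\mathbf x$. This includes a contact interaction with a momentum cutoff. A multi-component interaction $g_{\sigma\tau}v(\mathbf x-\mathbf y)$ takes the same form after the matrix $g_{\sigma\tau}$ is diagonalized. No sign condition is needed.

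We work on a fixed interval $0\le t\le t_*$. \emph{The letter $C$ denotes a constant that depends only on $t_*$}; its value can change from line to line. We go to the interaction picture with respect to $h(t)$, which replaces $e_k$ by $U_h^\dagger(t)e_kU_h(t)$ and leaves only the second term of Eq.~(\ref{eq:H}). We call this bounded Hamiltonian $\sH(t)$ and its evolution operator $\sU(t)$. Differences of state vectors have the same norm in both pictures.

For linear maps $X,X':E\to\hh$, which we measure in operator norm, define
\begin{equation}
\form{X}{X'}=\Tr\big(\gamma X^\dagger X'\big)\;.
\end{equation}
The mean-field evolution is a unitary $W(t)$ on $\hh$, with $W(0)=1$. We write $J(t)$ for its restriction to $E$, and we put $W(t,s)=W(t)W^\dagger(s)$ and $\phi(t)=J(t)\phi$. The mean value of an operator is $\omega(A)=\form{J}{AJ}$. The mean-field equation is
\begin{equation}\label{eq:meanfield}
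i\dot W=VW\;,\qquad
V=\int\omega(e_k)\,\hat e_k\,d\nu\;,\qquad
\hat e_k=e_k-\omega(e_k)\;.
\end{equation}
Restricted to $E$, this is a locally Lipschitz equation for $J$. Because $V$ is Hermitian, $J$ remains an isometry, so the solution exists for all times and determines $W$. We have $|\omega(A)|\le3\norm A$, $\norm{\hat e_k}\le4$, and $\omega(\hat e_k)=\omega(V)=0$. All these quantities depend continuously on $\phi$, and we usually suppress both $\phi$ and $t$.

For a pair potential, Eq.~(\ref{eq:meanfield}) is the Hartree equation, up to a phase, with the density
\begin{equation}
\Big(1+\frac{\kappa M}{N}\Big)|\phi(\mathbf x,t)|^2-\frac\kappa N\sum_{j=1}^M|\chi_j(\mathbf x,t)|^2\;.
\end{equation}
The $\chi_j$ start as an orthonormal basis of $E$ and move in the same potential as $\phi$.

Inserting $e_k=\hat e_k+\omega(e_k)$ into the interaction gives an identity on the $N$-particle sector,
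\begin{equation}\label{eq:Hcentered}
\sH=\mathcal E+\dG(V)+\frac1{2\alpha^2}\int\Big[\dG(\hat e_k)^2-\dG(\hat e_k^2)\Big]d\nu\;,
\qquad
\mathcal E=\frac N2\int\omega(e_k)^2\,d\nu\;.
\end{equation}
This use of the fixed particle number takes the place of the auxiliary Hamiltonian of Ref.~\cite{jiangcaves}.

\subsection{Number-conserving Bogoliubov approximation}
\label{sec:generator}

We label excitations by linear maps $X:E\to\hh$, and we represent them by the commuting operators
\begin{equation}
Y(X)=a^\dagger(X\phi)-\alpha\form{J}{X}\;.
\end{equation}
We call $X$ \emph{centered} if $\form JX=0$. Then $Y(X)$ is a creation operator.

A \emph{polynomial} means an element of the symmetric algebra generated by these maps. Thus $X_1\cdots X_p$ is a commuting product, and not a composition. The polynomials homogeneous of degree $p$, completed in the norm $\inf\sum\norm{X_1}\cdots\norm{X_p}$, form a separable Banach space $S_p$; the infimum is over representations as a sum of products. We use two kinds of derivations, defined by the product rule and by
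\begin{equation}
D_AX=AX\;,\qquad \partial_{X'}X=\form{X'}{X}\;.
\end{equation}
On $S_p$ their norms are at most $p\norm A$ and $3p\norm{X'}$.

Let $F(Y)$ be the operator obtained from a polynomial $F$ by replacing each $X$ by $Y(X)$. The corresponding physical state is the projected ECS
\begin{equation}\label{eq:Pi}
\Pi_t[F]=e^{-i\theta(t)}\,\frac{\sqrt{N!}}{\alpha^N}\,\sP_N\,F(Y)\,e^{\alpha a^\dagger(\phi(t))}\ket{\vac}\;,
\qquad \theta(t)=\int_0^t\mathcal E\,ds\;.
\end{equation}
These states have the generating function
\begin{equation}\label{eq:generating}
\Pi_t[e^X]=e^{-i\theta}\,e^{-\alpha\form JX}\,\big(\phi(t)+X\phi/\alpha\big)^{\otimes N}\;.
\end{equation}

We now transfer the Schr\"odinger equation to $F$. For Hermitian $A$ we have $[\dG(A),Y(X)]=Y(AX)+\alpha\form{AJ}{X}$. On the coherent state, $\dG(A)$ acts as $\alpha a^\dagger(A\phi(t))=\alpha Y(AJ)+\alpha^2\omega(A)$. Hence
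\begin{equation}\label{eq:rule}
\dG(A)\,\Pi_t[F]=\Pi_t\Big[\big(\alpha^2\omega(A)+\alpha\,AJ+\alpha\,\partial_{AJ}+D_A\big)F\Big]\;,
\end{equation}
where $AJ$ acts by multiplication. Next, differentiate Eq.~(\ref{eq:Pi}) with respect to time. At fixed $X$ we have $i\,dY(X)/dt=\alpha\form{VJ}{X}$, and so
\begin{equation}\label{eq:timederivative}
i\frac{d}{dt}\Pi_t[F]=\Pi_t\Big[\big(\mathcal E+\alpha\,VJ+\alpha\,\partial_{VJ}\big)F+i\dot F\Big]\;.
\end{equation}

Abbreviate
\begin{equation}
f_k=\hat e_kJ\;,\qquad \partial_k=\partial_{f_k}\;,\qquad D_k=D_{\hat e_k}\;,\qquad D_k'=D_{\hat e_k^2}\;.
\end{equation}
The $f_k$ are centered, and Eq.~(\ref{eq:rule}) turns $\dG(\hat e_k)$ into $\alpha f_k+\alpha\partial_k+D_k$. To put the square of this operator in the order $f_k,D_k,\partial_k$, we use
\begin{equation}
[\partial_k,f_k]=\omega(\hat e_k^2)\;,\qquad
[D_k,f_k]=\hat e_k^2J\;,\qquad
[\partial_k,D_k]=\partial_{\hat e_k^2J}\;.
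\end{equation}
In Eq.~(\ref{eq:Hcentered}) these three commutators cancel against the first three terms that Eq.~(\ref{eq:rule}) gives for $\dG(\hat e_k^2)$. The terms of order $N$ and $N^{1/2}$ cancel against those in Eq.~(\ref{eq:timederivative}). What remains is the exact relation
\begin{equation}\label{eq:exact}
\Big(i\frac d{dt}-\sH\Big)\Pi_t[F]
=\Pi_t\Big[i\dot F-\big(L_0+\alpha^{-1}L_1+\alpha^{-2}L_2\big)F\Big]\;,
\end{equation}
with
\begin{gather}
L_0=D_V+\frac12\int\big(f_k^2+2f_k\partial_k+\partial_k^2\big)\,d\nu\;,\label{eq:L0}\\
L_1=\int\big(f_kD_k+D_k\partial_k\big)\,d\nu\;,\qquad
L_2=\frac12\int\big(D_k^2-D_k'\big)\,d\nu\;.
\end{gather}

For $\kappa=0$ we have $\form X{X'}=\braket{X\phi}{X'\phi}$ and $f_k\phi=Qe_k\phi(t)$, where $Q=1-\ket{\phi(t)}\bra{\phi(t)}$. Then $f_k$ and $\partial_k$ create and annihilate a particle in $Qe_k\phi(t)$, and $L_0$ is the number-conserving Bogoliubov Hamiltonian of Refs.~\cite{castindum,jiangcaves}. For $\kappa=1$ the Hamiltonian has the same form, but its mean field and its commutators $[\partial_k,f_{k'}]=\form{f_k}{f_{k'}}$ are computed with the subtracted density matrix.

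\subsection{Dynamics in the Bogoliubov approximation}
\label{sec:dynamics}

The equation $i\dot G=L_0G$, with $G(0)=1$, is solved by a Gaussian $G=e^{\beta+T}$. Here $\beta$ is a number and $T\in S_2$. Both vanish at $t=0$, and they obey
\begin{equation}\label{eq:riccati}
i\dot T=D_VT+\frac12\int g_k^2\,d\nu\;,\qquad
g_k=f_k+(\partial_kT)\;,\qquad
i\dot\beta=\frac12\int(\partial_k^2T)\,d\nu\;.
\end{equation}
Since $\gamma$ need not be positive, we have to check that $T$ exists up to time $t_*$.

Let $\tilde T$ be $T$ with $W^\dagger$ applied to each factor, and let $\tilde f_k=W^\dagger f_k$. Then
\begin{equation}\label{eq:riccatitilde}
i\frac{d\tilde T}{dt}=\frac12\int\big(\tilde f_k+\partial_{\tilde f_k}\tilde T\big)^2\,d\nu\;.
\end{equation}
For comparison, let $T^0$ solve this equation with the same $\tilde f_k$, but with $\gamma$ replaced by $\ket\phi\bra\phi$ in the definition of $\partial$.

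Fix a complex conjugation $*$ on $\hh$, with associated transpose $\top$. To a quadratic polynomial $T=\sum XX'$ we assign the symmetric operator $\mT=\sum[X\phi\,(X'\phi)^\top+X'\phi\,(X\phi)^\top]$, whose trace norm is at most $2\norm T$. With $x_k=\tilde f_k\phi$, the operator $\mT^0$ assigned to $T^0$ satisfies
\begin{equation}
i\dot\mT^0=K_2+K_1\mT^0+\mT^0K_1^*+\mT^0K_2^*\mT^0\;,\qquad
K_1=\int x_kx_k^\dagger\,d\nu\;,\quad K_2=\int x_kx_k^\top d\nu\;.
\end{equation}
This is the standard equation for a squeezed vacuum. Its solution is $\mT^0=\mB\mA^{-1}$, where
\begin{equation}
i\dot\mB=K_1\mB+K_2\mA\;,\qquad
-i\dot\mA=K_1^*\mA+K_2^*\mB\;,\qquad \mA(0)=1\;,\quad\mB(0)=0\;.
\end{equation}
These linear equations give $\norm\mA\le C$ and conserve $\mA^\dagger\mA-\mB^\dagger\mB=1$. Thus $\mA$ is bounded below by 1, and by norm continuity it stays invertible. It follows that $\norm{\mT^0}^2\le1-\norm\mA^{-2}\le1-1/C$.

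Integrating the equation for $T^0$ shows that the maps $g_k^0=\tilde f_k+\partial_{\tilde f_k}T^0$ of the comparison problem obey
\begin{equation}
g^0_k(t)=\tilde f_k(t)-i\int_0^tds\int d\nu(k')\,\braket{x_k(t)}{g^0_{k'}(s)\phi}\,g^0_{k'}(s)\;.
\end{equation}
Because $g_k^0\phi=x_k+\mT^0x_k^*$, the scalar coefficient has modulus at most 32. Gr\"onwall's inequality bounds $\norm{g_k^0}$, so $T^0$ exists on $[0,t_*]$ and $\norm{T^0}\le C$.

On the ball of radius $\sup_t\norm{T^0}+1$, the right-hand sides of the equations for $\tilde T$ and $T^0$ have Lipschitz constant $C$. By Eq.~(\ref{eq:gammabounds}) they differ there by at most $CM/N$. If $M/N$ is below a threshold that depends only on $t_*$, as we assume from now on, Gr\"onwall's inequality shows that $\tilde T$ exists on $[0,t_*]$ and that $\norm{\tilde T-T^0}\le CM/N$. We conclude that
\begin{equation}\label{eq:Tbounds}
|\beta|+\norm T+\norm{g_k}+\norm\mT_1\le C\;,\qquad \norm\mT\le1-\delta\;,
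\end{equation}
where $\delta>0$ depends only on $t_*$.

The integrated form of Eq.~(\ref{eq:riccati}) is
\begin{align}
T(t)&=-\frac i2\int_0^tds\int d\nu(k)\,\big[W(t,s)g_k(s)\big]^2\;,\label{eq:Tint}\\
g_k(t)&=f_k(t)-i\int_0^tds\int d\nu(k')\,\form{f_k(t)}{W(t,s)g_{k'}(s)}\;W(t,s)g_{k'}(s)\;.\label{eq:gint}
\end{align}
The scalar coefficients in Eq.~(\ref{eq:gint}) are now known to be bounded by $C$. Regarding them as given, we can iterate this Volterra equation. The result expresses $g_k(t)$ as a convergent sum of integrals of the maps $W(t,s)f_{k'}(s)$, all of which are centered at time $t$. Hence $g_k$ is centered, and $T(Y)$ contains only creation operators. In particular, $\Pi_t$ annihilates every multiple of $T^n$ with $2n>N$. The series for $e^T$ therefore terminates wherever we use it.

For centered $X$, Eq.~(\ref{eq:gammabounds}) gives $|\braket{\phi(t)}{X\phi}|\le2M\norm X/N$. With Eq.~(\ref{eq:Tint}), this shows that the squeezing is nearly orthogonal to $\phi(t)$:
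\begin{equation}\label{eq:nearlyorthogonal}
\norm{\mT\phi(t)^*}\le CM/N\;.
\end{equation}

To go beyond Bogoliubov order, we multiply $G$ by a polynomial $P$. Equations~(\ref{eq:exact}) and~(\ref{eq:riccati}) give
\begin{equation}\label{eq:exactP}
\Big(i\frac d{dt}-\sH\Big)\Pi_t[PG]
=\Pi_t\Big[G\,\Big(i\dot P-\big(D_V+R_0+\alpha^{-1}R_1+\alpha^{-2}R_2\big)P\Big)\Big]\;.
\end{equation}
Here $R_0=\int(g_k\partial_k+\frac12\partial_k^2)\,d\nu$, and $R_j=e^{-T}L_je^T$, for $j=1,2$, is obtained from $L_j$ by the substitutions
\begin{equation}\label{eq:substitutions}
\partial_k\to\partial_k+(\partial_kT)\;,\qquad
D_k\to D_k+(D_kT)\;,\qquad
D_k'\to D_k'+(D_k'T)\;.
\end{equation}
As in Ref.~\cite{bpps}, we solve order by order. Put $P_{-1}=0$ and $P_0=1$, and for $n\ge1$ let
\begin{equation}\label{eq:recursion}
i\dot P_n=(D_V+R_0)P_n+R_1P_{n-1}+R_2P_{n-2}\;,\qquad P_n(0)=0\;.
\end{equation}
This is a linear equation with bounded coefficients on the polynomials of degree at most $3n$. Our approximate evolution operator is
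\begin{equation}\label{eq:Ur}
\sU^{(r)}(t)=\Delta\int d\phi\;\ket{\psi^{(r)}_\phi(t)}\bra{\phi^{\otimes N}}\;,
\qquad
\psi_\phi^{(r)}(t)=\Pi_t\Big[G\sum_{n=0}^r\alpha^{-n}P_n\Big]\;.
\end{equation}
Each term starts as $\phi^{\otimes N}$ and satisfies
\begin{equation}\label{eq:residual}
\Big(i\frac d{dt}-\sH\Big)\psi_\phi^{(r)}
=-\alpha^{-r-1}\,\Pi_t\Big[G\,\big(R_1P_r+R_2P_{r-1}+\alpha^{-1}R_2P_r\big)\Big]\;.
\end{equation}
For $M=1$ the two values of $\kappa$ coincide, and $\sU^{(0)}$ is the ECS evolution of a pure condensate~\cite{jiangcaves}, with the overall phase retained.

\section{Error of the superposition}
\label{sec:error}

Bounding each term of Eq.~(\ref{eq:Ur}) in norm and then adding the errors costs a factor $\Delta^{1/2}$. Already for $M=2$ this cancels the gain $N^{-1/2}$, and for $M\propto N$ it is exponentially large. We therefore estimate the whole family of states at once.

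\subsection{Frame norm and collective polynomials}
\label{sec:frame}

For a square-integrable family of $N$-particle vectors $\psi_\phi$, define the \emph{frame norm} by
\begin{equation}
\tn\psi^2=\sup_{\norm\eta=1}\;\Delta\int d\phi\;|\braket{\eta}{\psi_\phi}|^2\;.
\end{equation}
This is the Bessel bound of frame theory. It obeys the triangle inequality, and it is unchanged by a unitary that does not depend on $\phi$. It does not increase when $\psi_\phi$ is multiplied by a function $q(\phi)$ with $|q|\le1$. By the Cauchy-Schwarz inequality and Eq.~(\ref{eq:resolution}),
\begin{equation}\label{eq:frameop}
\Big\lVert\Delta\int d\phi\;\ket{\psi_\phi}\bra{\phi^{\otimes N}}\Big\rVert\le\tn\psi\;.
\end{equation}
The exact evolution does not depend on $\phi$, so Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\tn{\psi(t)-\sU(t)\psi(0)}\le\int_0^t\tn{i\dot\psi(s)-\sH(s)\psi(s)}\,ds\;.
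\end{equation}

These properties suggest placing all dependence on $\phi$, apart from that of $J$, in bounded scalar factors. Let $\sC_p(t)$ be the closed convex hull, in $L^2(d\phi;S_p)$, of the families
\begin{equation}\label{eq:generators}
q(\phi)\,\big(A_1J(t)\big)\cdots\big(A_pJ(t)\big)\;,\qquad |q|\le1\;,\quad\norm{A_j}\le1\;,
\end{equation}
where $q$ is measurable and \emph{the operators $A_j$ do not depend on $\phi$}. We call the elements of $\sC_p$ \emph{collective polynomials}. An integral of elements of $\sC_p$ against a measure of total variation $m$ lies in $m\,\sC_p$.

The following inclusions can be read off for the families~(\ref{eq:generators}), using $\hat e_k=e_k-\omega(e_k)$, and they pass to the closed convex hull:
\begin{gather}
\sC_p\,\sC_{p'}\subset\sC_{p+p'}\;,\qquad f_k\in4\,\sC_1\;,\qquad
\partial_k\,\sC_p\subset12p\,\sC_{p-1}\;,\nonumber\\
D_k\,\sC_p\subset4p\,\sC_p\;,\qquad D_k'\,\sC_p\subset16p\,\sC_p\;.\label{eq:inclusions}
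\end{gather}

The mean-field evolution also preserves these classes. We have $W(t,s)AJ(s)=[W(t,s)AW^\dagger(t,s)]J(t)$. Expand the operator in brackets in its Dyson series of nested commutators with $V$. The $n$th term is an integral of $n$-fold commutators of $A$ with the $e_k$, which do not depend on $\phi$ and have norm at most $2^n\norm A$. Their coefficients are products of $n$ numbers $\omega(e_k)$, and the measure has total variation $(t-s)^n/n!$. Applying $W(t,s)$ to every factor of a polynomial, we thus find
\begin{equation}\label{eq:Wcollective}
W(t,s)\,\sC_p(s)\subset e^{6p(t-s)}\,\sC_p(t)\;.
\end{equation}

It follows that the $n$th term in the iteration of Eq.~(\ref{eq:gint}) lies in $(C^{n+1}/n!)\,\sC_1$. Hence $g_k\in C\,\sC_1$, and Eq.~(\ref{eq:Tint}) gives $T\in C\,\sC_2$. Now insert Eq.~(\ref{eq:substitutions}) into $L_1$ and $L_2$ and use Eq.~(\ref{eq:inclusions}). Each derivation contributes a factor proportional to the degree on which it acts, so
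\begin{align}
R_0\,\sC_p&\subset C\big[p\,\sC_p+p(p-1)\,\sC_{p-2}\big]\;,\nonumber\\
R_1\,\sC_p&\subset C\big[p^2\,\sC_{p-1}+(p+1)\,\sC_{p+1}+\sC_{p+3}\big]\;,\label{eq:Rcollective}\\
R_2\,\sC_p&\subset C\big[p^2\,\sC_p+(p+1)\,\sC_{p+2}+\sC_{p+4}\big]\;.\nonumber
\end{align}
Terms of negative degree are absent.

Finally, solve Eq.~(\ref{eq:recursion}) by a Dyson series in $R_0$ about the evolution generated by $D_V$. Since $R_0$ does not raise the degree, Eqs.~(\ref{eq:Wcollective}) and~(\ref{eq:Rcollective}) bound its terms by those of an exponential series. Induction on $n$ gives
\begin{equation}\label{eq:Pcollective}
P_n\in C_n\sum_{p=0}^{3n}\sC_p\;,
\end{equation}
where $C_n$ depends only on $n$ and $t_*$.

The residual~(\ref{eq:residual}) is therefore controlled by the \emph{moments}
\begin{equation}
m_p(t)=\sup_{P\in\sC_p(t)}\tn{\Pi_t[PG]}\;.
\end{equation}
At fixed $N$, $M$, and $p$, the quantity $\tn{\Pi_t[PG]}$ is a continuous seminorm on $L^2(d\phi;S_p)$. It is thus enough to take the supremum over the families~(\ref{eq:generators}) with $q=1$. As a supremum of continuous functions of $t$, each moment is measurable.

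\subsection{Initial moments and high moments}
\label{sec:moments}

We compare the moments with the weights
\begin{equation}
b_p=\prod_{i=1}^p(i+\mu^2)^{1/2}\;,\qquad \mu=(1-\kappa)\frac{M}{\sqrt N}\;.
\end{equation}
Because $(i+\mu^2)/(p+\mu^2)\ge i/p$ and $p!\ge(p/e)^p$, we have
\begin{equation}\label{eq:stirling}
(p+\mu^2)^{p/2}\le e^{p/2}\,b_p\;.
\end{equation}

Consider first $t=0$. Let $B$ be independent of $\phi$, with $\norm B\le1/2$, and let $Z$ be the restriction of $1+B$ to $E$. By Eq.~(\ref{eq:generating}), $\Pi_0[e^{\alpha BJ}]=e^{-\alpha^2\omega(B)}(Z\phi)^{\otimes N}$. Comparison with Eq.~(\ref{eq:Zidentity}) gives
\begin{equation}\label{eq:compareZ}
\tn{\Pi_0[e^{\alpha BJ}]}\le\sup_\phi\;
e^{-\alpha^2\re\omega(B)}\,\frac{\norm{Z\phi}^{N+M}}{\det(Z^\dagger Z)^{1/2}}\;.
\end{equation}
The two factors obey
\begin{gather}
\ln\norm{Z\phi}\le\re\bra\phi B\ket\phi+\tfrac12\norm B^2\;,\\
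\tfrac12\ln\det(Z^\dagger Z)\ge\ln|\det(1_EZ)|\ge\re\Tr(1_EB)-M\norm B^2\;.
\end{gather}
In the last step we apply $|\ln(1+z)-z|\le|z|^2$, valid for $|z|\le1/2$, to the eigenvalues of $1_EB1_E$. The terms linear in $B$ combine to give the real part of
\begin{equation}\label{eq:linear}
(N+M)\bra\phi B\ket\phi-\Tr(1_EB)-\alpha^2\omega(B)
=\omega(B)+(1-\kappa)\big[M\bra\phi B\ket\phi-\Tr(1_EB)\big]\;.
\end{equation}
This is where the subtraction acts: for $\kappa=1$, no term of order $M$ remains. In both cases,
\begin{equation}
\tn{\Pi_0[e^{\alpha BJ}]}\le\exp\Big[\big(3+2\mu\sqrt N\big)\norm B+2N\norm B^2\Big]\;.
\end{equation}

Now let $1\le p\le N$ and $\alpha B=\sum_{j=1}^pz_jA_j$. The product $(A_1J)\cdots(A_pJ)$ is the coefficient of $z_1\cdots z_p$ in $e^{\alpha BJ}$. We extract it by Cauchy's formula on the circles $|z_j|=\frac14(p+\mu^2)^{-1/2}$. On these circles $\norm B\le\sqrt p/4\alpha<1/2$, and the exponent is at most $3p$. With Eq.~(\ref{eq:stirling}) and $m_0(0)=1$, we obtain
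\begin{equation}\label{eq:initial}
m_p(0)\le C^p\,b_p\;,\qquad 0\le p\le N\;.
\end{equation}

We also need a rough bound that holds at all times. For this we write the squeezed state as an average over product states, as in stochastic wavefunction methods~\cite{carusotto}. The Takagi factorization gives $\mT=\sum_j\tau_ju_ju_j^\top$, with orthonormal $u_j$. By Eq.~(\ref{eq:Tbounds}), $0\le\tau_j\le1-\delta$ and $\sum_j\tau_j\le C$. Let $\xi=\sum_j\sqrt{\tau_j}\,\zeta_ju_j$, where the $\zeta_j$ are independent real standard normal variables. Then $e^{T(Y)}=\mathbb E\,e^{a^\dagger(\xi)}$, and for any bounded $B$,
\begin{equation}\label{eq:stochastic}
\Pi_t[e^{BJ}G]=e^{\beta-i\theta-\alpha\omega(B)}\;
\mathbb E\,\Big(\phi(t)+\frac{\xi+B\phi(t)}{\alpha}\Big)^{\otimes N}\;.
\end{equation}
We estimate its norm using
\begin{gather}
\norm{\phi(t)+x}^N\le\exp\big[N\re\braket{\phi(t)}{x}+\tfrac12N\norm x^2\big]\;,\\
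\norm{\xi+B\phi(t)}^2\le(1+\delta/2)\norm\xi^2+(1+2/\delta)\norm B^2\;.
\end{gather}
By Eq.~(\ref{eq:gammabounds}), the terms of the exponent that are linear in $B$ are at most
\begin{equation}
\Big|\frac N\alpha\bra{\phi(t)}B\ket{\phi(t)}-\alpha\,\omega(B)\Big|
\le\frac{CM}{\sqrt N}\norm B\le C\big(M+\norm B^2\big)\;.
\end{equation}

The random part of the exponent is $\sum_j(l_j\zeta_j+\frac12s_j\zeta_j^2)$, where
\begin{equation}
l_j=\frac N\alpha\sqrt{\tau_j}\,\re\braket{\phi(t)}{u_j}\;,\qquad
s_j=\frac N{\alpha^2}\Big(1+\frac\delta2\Big)\tau_j\;.
\end{equation}
Since $1/N\le M/N$, we can lower the threshold on $M/N$ so that $s_j\le1-\delta/4$. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:nearlyorthogonal}) give
\begin{equation}
\sum_jl_j^2\le2N\sum_j\tau_j|\braket{\phi(t)}{u_j}|^2\le2N\norm{\mT\phi(t)^*}\le CM\;.
\end{equation}
The Gaussian average, $\prod_j(1-s_j)^{-1/2}\exp[l_j^2/2(1-s_j)]$, is therefore at most $e^{CM}$. Hence the vector~(\ref{eq:stochastic}) has norm at most $\exp[C(M+\norm B^2)]$.

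Take $B=\sum_{j=1}^pz_jA_j$ and apply Cauchy's formula on $|z_j|=p^{-1/2}$. Using the crude inequality $\tn\psi\le\Delta^{1/2}\sup_\phi\norm{\psi_\phi}$ and Eq.~(\ref{eq:stirling}), we arrive at
\begin{equation}\label{eq:crude}
m_p(t)\le\Delta^{1/2}\,e^{C(M+p)}\,b_p\;,\qquad p\ge0\;.
\end{equation}
For low moments this bound contains the large factor that we want to avoid. For $p$ of order $N$, that factor can be absorbed into $e^{Cp}$.

\subsection{Hierarchy of moments and the error bound}
\label{sec:hierarchy}

Let $P=(A_1J)\cdots(A_pJ)$, where the $A_j$ depend on neither $\phi$ nor $t$ and have norm at most 1. Since $i\,d(AJ)/dt-VAJ=[A,V]J$, we have $i\dot P-D_VP\in6p\,\sC_p$. Equations~(\ref{eq:exactP}), (\ref{eq:duhamel}), and~(\ref{eq:Rcollective}) now give
\begin{equation}\label{eq:hierarchy}
m_p(t)\le m_p(0)+C'\int_0^t\mathcal B_p[m(s)]\,ds\;,
\end{equation}
where $C'$ depends only on $t_*$ and
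\begin{align}
\mathcal B_p[m]={}&p\,m_p+p(p-1)\,m_{p-2}
+\frac1\alpha\big[p^2m_{p-1}+(p+1)m_{p+1}+m_{p+3}\big]\nonumber\\
&+\frac1{\alpha^2}\big[p^2m_p+(p+1)m_{p+2}+m_{p+4}\big]\;.
\end{align}
We solve these inequalities for $p\le\varepsilon N$, with $0<\varepsilon\le1$ to be chosen, and we close them with Eq.~(\ref{eq:crude}). We assume that $\mu^3\le\sqrt N$. This holds trivially for $\kappa=1$, and it means $M\le N^{2/3}$ for $\kappa=0$.

Consider the trial bound
\begin{equation}
\bar m_p(t)=e^{\Gamma t}\Lambda(t)^p\,b_p\;,\qquad \Lambda(t)=\Lambda_0\,e^{3C't}\;,\qquad\Lambda_0\ge1\;.
\end{equation}
With $\rho=(p+4+\mu^2)^{1/2}$, it satisfies $\bar m_{p+l}\le(\Lambda\rho)^l\,\bar m_p$ for $0\le l\le4$. It also satisfies $\sqrt p\,\bar m_{p-1}\le\bar m_p$ and $p(p-1)\bar m_{p-2}\le p\,\bar m_p$. For $p\le\varepsilon N$, the ratio $\rho/\alpha$ is bounded by a numerical constant, and $\rho^3/\alpha$ is bounded by a numerical multiple of $\sqrt\varepsilon\,p+1$. Thus, with a numerical constant $C''$,
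\begin{equation}\label{eq:Bbar}
\mathcal B_p[\bar m]\le\Big[2p+\frac{3(\Lambda\rho)^3}{\alpha}+\frac{3(\Lambda\rho)^4}{\alpha^2}\Big]\bar m_p
\le\Big[2p+C''\Lambda(t_*)^4\big(\sqrt\varepsilon\,p+1\big)\Big]\bar m_p\;.
\end{equation}

We fix the remaining constants in the following order.

(i) Choose $\Lambda_0$ to be at least the constant $C$ of Eq.~(\ref{eq:initial}), and at least $e^{C+1}$ for the constant $C$ of Eq.~(\ref{eq:crude}). Then $m_p(0)\le\bar m_p(0)$ for $p\le N$.

(ii) Choose $\varepsilon$ so that $C''\Lambda(t_*)^4\sqrt\varepsilon\le1$, and put $\Gamma=C'C''\Lambda(t_*)^4$. Equation~(\ref{eq:Bbar}) then gives $C'\mathcal B_p[\bar m]\le(3C'p+\Gamma)\bar m_p=d\bar m_p/dt$ for $p\le\varepsilon N$.

(iii) Choose $c>0$ below the earlier thresholds on $M/N$, and so small that $M\le cN$ implies $\Delta^{1/2}e^{CM}\le e^{\varepsilon N}$ in Eq.~(\ref{eq:crude}). This is possible because $\Delta\le(2eN/M)^M$. Then $m_p(t)\le\bar m_p(t)$ for every $p>\varepsilon N$.

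Let $d_p=\max(m_p-\bar m_p,0)$. These functions vanish for $p>\varepsilon N$, and each is bounded on $[0,t_*]$ by Eq.~(\ref{eq:crude}). The coefficients of $\mathcal B_p$ are nonnegative, so the remaining finitely many satisfy $d_p(t)\le C'\int_0^t\mathcal B_p[d(s)]\,ds$. By Gr\"onwall's inequality they vanish too. We have shown that
\begin{equation}\label{eq:momentbound}
m_p(t)\le C^{p+1}b_p\qquad\text{for all }p\ge0\text{ and }0\le t\le t_*\;.
\end{equation}

We can now estimate the residual~(\ref{eq:residual}). By Eqs.~(\ref{eq:Rcollective}) and~(\ref{eq:Pcollective}), $R_1P_r+R_2P_{r-1}$ is a bounded combination of collective polynomials of degree at most $3r+3$. The same holds for $R_2P_r$, with degree at most $3r+4$. Since $(1+\mu)/\alpha$ is bounded, Eq.~(\ref{eq:momentbound}) shows that the residual has frame norm at most $C_r[(1+\mu^3)/\sqrt N]^{r+1}$. Equation~(\ref{eq:duhamel}) gives a bound of the same form for the family $\psi_\phi^{(r)}(t)-\sU(t)\phi^{\otimes N}$. Equations~(\ref{eq:resolution}) and~(\ref{eq:frameop}) turn it into a bound in operator norm, and this proves our main result:

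\begin{quote}
\emph{For every $t_*>0$ there are constants $c>0$ and $C_r$, $r=0,1,2,\ldots$, with the following property. For every Hamiltonian~(\ref{eq:H}) with $\lambda=1$, every $N\ge2$, and every subspace $E$ of dimension $1\le M\le cN$, the operator~(\ref{eq:Ur}) is well defined for $0\le t\le t_*$. In the subtracted case it satisfies}
\begin{equation}\label{eq:main1}
\big\lVert\sU(t)\sP_E-\sU^{(r)}(t)\big\rVert\le C_r\,N^{-(r+1)/2}\;.
\end{equation}
\emph{In the plain case, if also $M\le N^{2/3}$, it satisfies}
\begin{equation}\label{eq:main0}
\big\lVert\sU(t)\sP_E-\sU^{(r)}(t)\big\rVert\le C_r\Big(\frac1{\sqrt N}+\frac{M^3}{N^2}\Big)^{r+1}\;.
\end{equation}
\end{quote}

\section{Fragmented, thermal, and two-component gases}
\label{sec:applications}

The constants in Eqs.~(\ref{eq:main1}) and~(\ref{eq:main0}) do not depend on the trap, on the number of internal levels, or on the choice of $E$. We can therefore adapt $E$ to the initial state, separately for each $N$.

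\subsection{Bogoliubov approximation for general initial states}
\label{sec:general}

Throughout this subsection we take $\kappa=1$. Equation~(\ref{eq:main1}) applies directly to every state of a fixed number of modes. This includes Fock states, cat states, spin singlets, and spin-squeezed states with any degree of squeezing. It also applies to a Fock state with $\bar n$ particles in each of $N/\bar n$ modes, for any fixed $\bar n\ge1/c$. In this last state the largest occupation number stays bounded as $N\to\infty$.

For an arbitrary normalized state $\psi$, let $n_{\rm out}=\bra\psi\dG(1-1_E)\ket\psi$ be the mean number of particles outside $E$. On the $N$-particle sector, $1-\sP_E\le\dG(1-1_E)$. Since $\sU^{(r)}=\sU^{(r)}\sP_E$, we get
\begin{equation}\label{eq:general}
\big\lVert\big[\sU(t)-\sU^{(r)}(t)\big]\psi\big\rVert\le C_r\,N^{-(r+1)/2}+\sqrt{n_{\rm out}}\equiv\epsilon\;.
\end{equation}
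The best choice of $E$ is the span of the $\lfloor cN\rfloor$ most occupied natural orbitals. The only condition on the initial state is then a condition on the tail of its occupation numbers.

For a mixed state $\varrho$, the same argument bounds the Hilbert-Schmidt norm of $(\sU-\sU^{(r)})\varrho^{1/2}$ by $\epsilon$. Hence
\begin{equation}\label{eq:mixed}
\big\lVert\,\sU\varrho\,\sU^\dagger-\sU^{(r)}\varrho\,\sU^{(r)\dagger}\big\rVert_1\le\epsilon(2+\epsilon)\;.
\end{equation}

As a first example, take a fixed periodic box in $d$ dimensions, and let $E$ be spanned by the $\lfloor cN\rfloor$ lowest plane waves. The other plane waves have $|\mathbf k|^2$ at least of order $N^{2/d}$. If the mean of $(-\nabla^2)^s$ per particle is bounded, then
\begin{equation}
n_{\rm out}=O\big(N^{1-2s/d}\big)\;.
\end{equation}
The approximation thus converges in norm when $s>d/2$, and its error is $O(N^{-1/2})$ when $s\ge d$. In particular, on a ring the error is $O(N^{-1/2})$ for \emph{every} initial state with kinetic energy $O(N)$.

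As a second example, take an ideal gas in a fixed three-dimensional periodic box, in the canonical ensemble at temperature $\Theta$, and switch on the interaction at $t=0$. Let $\varepsilon_j$ be the single-particle energies, with $\varepsilon_0=0$. The partition function $\mathcal Z_N$ increases with $N$, so
\begin{equation}
\mathrm{Prob}(n_j\ge l)=e^{-l\varepsilon_j/\Theta}\,\frac{\mathcal Z_{N-l}}{\mathcal Z_N}\le e^{-l\varepsilon_j/\Theta}\;,
\qquad
\langle n_j\rangle\le\frac1{e^{\varepsilon_j/\Theta}-1}\;.
\end{equation}
The energies grow like $j^{2/3}$, and the critical temperature $\Theta_c$ is of order $N^{2/3}$. Summing over $j\ge\lfloor cN\rfloor$ gives $n_{\rm out}=O(1/N)$ whenever $\Theta$ is below a small multiple of $\Theta_c/\ln N$. Equation~(\ref{eq:mixed}) then gives the full $N$-particle density operator with error $O(N^{-1/2})$. At the top of this range the thermal cloud holds of order $N/(\ln N)^{3/2}$ particles.

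\subsection{One-axis twisting and sharpness of the bounds}
\label{sec:sharp}

We test the bounds for $r=0$ on the one-axis-twisting model~\cite{kitagawa}. Take $h=0$ and $v=e\otimes e$, where $e$ is a projector, and fix $0<t\le1/2$. The Hamiltonian is $n(n-1)/2\alpha^2$, with $n=\dG(e)$. For $\kappa=0$ the number $y=\bra\phi e\ket\phi$ is conserved, $V=y(e-y)$, and $\theta=Ny^2t/2$. With $\sigma=y(1-y)$, Eq.~(\ref{eq:riccati}) has the solution
\begin{equation}
T=\tfrac12\tau f^2\;,\qquad \tau=\frac{-it}{1+i\sigma t}\;,\qquad |\beta|\le y^2\;.
\end{equation}

We first show that the term $M^3/N^2$ is needed in the plain case. Let $\hh=E=\mathbb C^M$ and $e=1-\ket\chi\bra\chi$, where $\chi$ is a unit vector. The exact evolution leaves $\chi^{\otimes N}$ unchanged. For the approximate evolution we use $\braket{\chi}{\phi(t)}=e^{iy^2t}\braket\chi\phi$ and $\braket{\chi}{f\phi}=-y\braket{\chi}{\phi(t)}$. Equations~(\ref{eq:generating}) and~(\ref{eq:Ur}) give
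\begin{equation}\label{eq:beta}
\bra{\chi^{\otimes N}}\sU^{(0)}(t)\ket{\chi^{\otimes N}}
=\Delta\,(M-1)\int_0^1y^{M-2}(1-y)^N\,\Phi(y)\,dy\;,
\end{equation}
where
\begin{equation}
\Phi(y)=e^{\beta+iNy^2t/2}\sum_{m\le N/2}\frac{N!}{(N-2m)!\,m!}\Big(\frac{\tau y^2}{2\alpha^2}\Big)^m
=e^{\beta+iNy^2t/2}\prod_j\Big(1+\frac{\tau y^2x_j^2}{\alpha^2}\Big)\;.
\end{equation}
The $x_j$ are the positive zeros of the probabilists' Hermite polynomial $\mathit{He}_N$. They satisfy $\sum_jx_j^2=N\alpha^2/2$. They also satisfy $x_j\le2\alpha$, being eigenvalues of a tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\ldots,\sqrt{N-1}$. Expanding the logarithm for $y\le1/2$, we find
\begin{equation}\label{eq:lnPhi}
\ln\Phi=\tfrac12Ny^2(it+\tau)+O(y^2+Ny^4)=-\tfrac12t^2Ny^3+O(y^2+Ny^4)\;.
\end{equation}
For all $y$, the inequalities $\re\tau\le0$ and $\ln|1+z|\le\re z+|z|^2/2$ give $|\Phi|\le e^{1+Ny^4/4}$.

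Let $N\to\infty$ with $\sqrt N\le M\le N^{2/3}$. The weight in Eq.~(\ref{eq:beta}) is a beta distribution. Under it, the probability that $Ny/M$ differs from 1 by more than a fixed amount is exponentially small in $M$. Such values of $y$ contribute negligibly if $y\le N^{-1/4}$, where $\Phi$ is bounded. For $y>N^{-1/4}$ the whole integrand is at most $(2N)^M\exp(1-\frac34N^{3/4})$, which is also negligible. Equation~(\ref{eq:lnPhi}) therefore yields
\begin{equation}
\bra{\chi^{\otimes N}}\sU^{(0)}(t)\ket{\chi^{\otimes N}}
=\exp\Big(-\frac{t^2M^3}{2N^2}\Big)+o\Big(\frac{M^3}{N^2}\Big)\;.
\end{equation}
The exact value is 1. The error of the plain approximation is thus at least of order $M^3/N^2$, and it does not vanish when $M\sim N^{2/3}$.

We next show that the term $N^{-1/2}$ is needed for every $M$ and for both values of $\kappa$. Let $\hh=\mathbb C^2\otimes\mathbb C^M$ describe two internal levels, let $e$ project onto one level, and let $E=\phi_0\otimes\mathbb C^M$. Choose $\phi_0$ so that $y\notin\{0,1/2,1\}$. The subtraction in Eq.~(\ref{eq:gamma}) vanishes on operators that act only on the internal levels. Both the exact and the approximate evolution act as the identity on the factors $\mathbb C^M$, so the error equals the error for $M=1$.

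For $M=1$ the approximate state has an even number of particles orthogonal to $\phi(t)$. The error is therefore at least the modulus of the exact amplitude for the one-excitation state $(N\sigma)^{-1/2}\dG(\hat e)\,\phi(t)^{\otimes N}$. By Eq.~(\ref{eq:Hcentered}) and $\hat e^2=\sigma+(1-2y)\hat e$, this amplitude is, up to a phase,
\begin{equation}
\mathcal A=\mathbb E\,\Big[\zeta_N\exp\Big(-\frac{iaN}{2\alpha^2}\Big(\zeta_N^2-\frac{s\,\zeta_N}{\sqrt N}\Big)\Big)\Big]\;,
\qquad a=\sigma t\;,\quad s=\frac{1-2y}{\sqrt\sigma}\;.
\end{equation}
Here $\zeta_N=(n-Ny)/\sqrt{N\sigma}$, and $n$ is binomial with parameters $N$ and $y$.

For a smooth function $F$ with polynomially bounded derivatives, the Edgeworth expansion reads $\mathbb EF(\zeta_N)=\mathbb EF(\zeta)+(s/6\sqrt N)\,\mathbb E[(\zeta^3-3\zeta)F(\zeta)]+O(1/N)$, where $\zeta$ is standard normal~\cite{barbour}. It gives
\begin{equation}
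\mathcal A=\frac{s}{\sqrt N}\,\mathbb E\Big[\Big(\frac{ia}2\zeta^2+\frac{\zeta^4-3\zeta^2}{6}\Big)e^{-ia\zeta^2/2}\Big]+O\Big(\frac1N\Big)
=-\frac{a^2s}{2\sqrt N\,(1+ia)^{5/2}}+O\Big(\frac1N\Big)\;.
\end{equation}
The leading coefficient is nonzero. At Bogoliubov order, then, neither Eq.~(\ref{eq:main1}) nor Eq.~(\ref{eq:main0}) can be improved, except in its constant.

\section{Summary and Conclusion}
\label{sec:summary}

We have extended the number-conserving Bogoliubov approximation from one condensate to arbitrary states of up to $cN$ modes. The state is expanded in pure condensates as in Eq.~(\ref{eq:resolution}), and each of these is encoded in an ECS. An ECS obeys the exact equation~(\ref{eq:exact}), whose generator has only three terms. Solving it order by order and superposing the solutions gives the evolution operator~(\ref{eq:Ur}). With the usual mean field, the error obeys the sharp bound~(\ref{eq:main0}), and the approximation fails at $M\sim N^{2/3}$. With the subtracted density matrix~(\ref{eq:gamma}), the error obeys Eq.~(\ref{eq:main1}), which does not depend on $M$.

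Three facts make the proof work. First, the exact dynamics preserves the frame norm, so we never need to estimate overlaps between different evolved condensates. Second, the interaction generates only collective polynomials, whose initial frame norms are controlled by the identity~(\ref{eq:Zidentity}). Third, the dimension of the state space enters only through moments of order $N$, where it changes a constant.

The result has limits. It requires finite $\lambda$, which excludes the Coulomb potential and the contact interaction without a cutoff. The time interval is arbitrary but fixed, and our constants, including the admissible fraction $c$, deteriorate rapidly with its length. We do not know whether the restriction to small $M/N$ is necessary. Finally, Eq.~(\ref{eq:Ur}) is an oscillatory integral over $2M-2$ real dimensions, and we make no claim that it can be evaluated efficiently when $M$ is large. Within these limits, a large enough constant number of particles per mode can replace condensation as the hypothesis for a Bogoliubov description of the wavefunction.

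\end{document}
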